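\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The repeatable Wigner--Araki--Yanase theorem]{The repeatable Wigner--Araki--Yanase theorem \\ holds under a logarithmic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner--Araki--Yanase theorem says that a sharp observable with a repeatable measurement commutes with every bounded additive conserved quantity. Kuramochi and Tajima asked whether this extends to unbounded quantities. We prove the extension for arbitrary self-adjoint quantities, provided that the apparatus state has a finite logarithmic moment of some order $p>1$. No moment is needed for quantities that are bounded below, or for a discretized position under momentum conservation.
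\end{abstract}

\maketitle

\section{Introduction}

The Wigner--Araki--Yanase (WAY) theorem \cite{Wig52, AY60} is the basic restriction that conservation laws place on quantum measurement. It has led to lower bounds on the size of a measuring apparatus \cite{Yan61, Oza02}, to a long discussion of position measurements \cite{SS71, Oza91, BL11}, and to general relations between symmetry and disturbance \cite{MML23, HT26}. The original theorem concerns repeatable measurements, and assumes that the conserved quantity of the measured system is bounded. This excludes the momentum, the orbital angular momentum and the energy of a particle. Kuramochi and Tajima \cite{KT23} removed boundedness from a variant in which repeatability is replaced by a condition on the pointer, and they state the corresponding problem for the original theorem as open.

Let $\cH$ and $\cK$ be separable Hilbert spaces describing a system and an apparatus, and let $\sE$ be a projection-valued measure on $\cH$. A \emph{repeatable measurement} of $\sE$ consists of a density operator $\rho$ on $\cK$, a unitary $U$ on $\cH\otimes\cK$ and a normalized positive operator-valued measure $\sF$ on $\cK$, called the pointer, such that
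\begin{equation}\label{e:repeatable}
\begin{split}
\tr\big(\omega\,\sE(X)\big)
&=\tr\big(U(\omega\otimes\rho)U^*(1\otimes \sF(X))\big)\\
&=\tr\big(U(\omega\otimes\rho)U^*(\sE(X)\otimes \sF(X))\big)
\end{split}
\end{equation}
for every density operator $\omega$ on $\cH$ and every measurable set $X$ of outcomes. Given self-adjoint operators $L_1$ on $\cH$ and $L_2$ on $\cK$, we say that the measurement \emph{conserves} $L_1+L_2$ if $U$ commutes with $e^{itL_1}\otimes e^{itL_2}$ for all $t\in\R$. The problem is whether $\sE$ must then commute with $L_1$.

We show that it must, under a very weak hypothesis on the initial state of the apparatus.

\begin{theorem}\label{t:main}
Suppose that $\sE$ has a repeatable measurement with apparatus state $\rho$ which conserves $L_1+L_2$. Assume that one of the following holds.
\begin{enumerate}[(i)]
\item $\tr\big(\rho\,\log^p(2+|L_2|)\big)<\infty$ for some $p>1$.
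\item Both $L_1$ and $L_2$ are bounded below.
\end{enumerate}
Then every $\sE(X)$ commutes with the spectral measure of $L_1$.
\end{theorem}

In (i) nothing is assumed about $L_1$, $\sE$, $U$ or $\sF$ beyond the definitions above, and $L_2$ may be unbounded in both directions. The condition holds whenever $|L_2|$, or any positive power of it, has finite mean in the state $\rho$. Condition (ii) covers energy and photon number for all apparatus states. For the standard example of a quantity that is unbounded in both directions we can also allow all apparatus states.

\begin{theorem}\label{t:position}
Let $\cH=L^2(\R)\otimes\cM$ with $\cM\neq 0$, and let $L_1=-i\,d/dx$. Let $\Delta\subseteq\R$ be a set whose boundary has no accumulation point, and suppose that neither $\Delta$ nor its complement is null. If multiplication by $1_\Delta$ is one of the projections $\sE(X)$, then no repeatable measurement of $\sE$ conserves $L_1+L_2$, whatever $L_2$ and $\rho$ are.
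\end{theorem}

In particular, a momentum-conserving apparatus cannot determine exactly and repeatably on which side of a plane a particle lies. Discretizing the position is natural here, since observables with continuous spectrum have no repeatable measurements even in the absence of a conservation law \cite{Oza84}.

Araki and Yanase already allowed $L_2$ to be unbounded, so the difficulty lies with $L_1$. Stein and Shimony \cite{SS71}, and later Ghirardi and collaborators, treated unbounded $L_1$ under additional hypotheses on the system, such as that all eigenvectors of the measured observable lie in the domain of $L_1$. These hypotheses fail for position and momentum (see \cite[Section 4.2]{LB11} and the introduction of \cite{KT23}). The result of Kuramochi and Tajima \cite[Theorem 1]{KT23}, of which Hokkyo and Tajima \cite{HT26} recently gave a quantitative form, needs no domain hypothesis. It assumes instead the \emph{Yanase condition} that $\sF$ commutes with $L_2$. We do not impose this condition.

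Our proof of (i) is a bisection argument. We translate the measurement by the symmetry group, and show that if the conclusion fails, then two nearby translates of the pointer give opposite readings in some state. We move these translates together while keeping the apparatus mostly inside a fixed finite-dimensional subspace, and this eventually contradicts strong continuity. Bisection at midpoints accumulates errors that are summable when $p>2$. To reach all $p>1$ we bisect at random points, where the high frequencies of the apparatus state cancel. If they fail to cancel, we can instead skip many scales at once.

We do not prove the statement with no hypothesis at all, and we do not claim that the range $p>1$ is optimal. Apart from Theorem \ref{t:position}, nothing is asserted when (i) and (ii) both fail.

\section{Background}\label{s:background}

We refer to \cite{Oza84, LB11} for the theory of measurement schemes. Inner products are linear in the first variable, and we write $P^\perp=1-P$ for a projection $P$. Put $u_t=e^{itL_1}$ and $w_t=e^{itL_2}$, and fix a repeatable measurement of $\sE$ which conserves $L_1+L_2$.

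We may replace $\cK$, $L_2$, $U$ and $\sF$ by $\cK\otimes\ell^2$, $L_2\otimes1$, $U\otimes 1$ and $\sF\otimes1$, and $\rho$ by a purification. This changes none of our hypotheses, so we assume that $\rho$ is given by a unit vector $\xi\in\cK$. For $\eta\in\cK$ define
$$
J(\eta):\cH\to\cH\otimes\cK,\qquad J(\eta)\psi=U(\psi\otimes\eta).
$$
Then $J(\eta)$ is linear in $\eta$, and $J(\eta')^*J(\eta)=\langle\eta,\eta'\rangle 1$. In particular $V=J(\xi)$ is an isometry.

Fix a set $X$ of outcomes. Let $P=\sE(X)$, and let $Z$ be the projection onto $\ker(1-\sF(X))$. If $\psi\in P\cH$ is a unit vector, then \eqref{e:repeatable} gives $\langle(P\otimes\sF(X))V\psi,V\psi\rangle=1$. Hence $V\psi$ is fixed by $P\otimes1$ and by $1\otimes Z$. If $\psi\in P^\perp\cH$, the same argument for the complement of $X$ shows that $V\psi$ is annihilated by $P\otimes1$ and by $1\otimes\sF(X)$, and so by $1\otimes Z$. Thus $(P\otimes1)V=VP=(1\otimes Z)V$.

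Now set
$$
P_t=u_tPu_t^*,\qquad Z_t=w_tZw_t^*,\qquad V_t=J(w_t\xi).
$$
The conservation law gives $V_t=(u_t\otimes w_t)Vu_t^*$, and therefore
\begin{equation}\label{e:copy}
(P_t\otimes1)V_t=V_tP_t=(1\otimes Z_t)V_t\qquad(t\in\R).
\end{equation}
So the single unitary $U$ measures each $P_t$ when the apparatus is prepared in the state $w_t\xi$. This is the point of view of programmable devices \cite{NC97}, which is applied to WAY theorems in \cite{HT26}. The conclusion of Theorem \ref{t:main} is that $P_t=P$ for all $t$.

\section{A randomized bisection}\label{s:bisection}

We begin with a dichotomy that holds for every $\xi$. It comes from the off-diagonal identity of Araki and Yanase \cite{AY60}, in its exponentiated form.

\begin{lemma}\label{l:dichotomy}
For each $t\in\R$, either $P^\perp P_t=0$ or
$$
\|P^\perp P_t\|\geq1-2\|w_t\xi-\xi\|.
$$
\end{lemma}

\begin{proof}
Let $c=\|P^\perp P_t\|$ and $\eps=\|w_t\xi-\xi\|=\|V_t-V\|$. By \eqref{e:copy} we have $VP^\perp=(P^\perp\otimes1)VP^\perp$ and $V_tP_t=(P_t\otimes Z_t)V_t$. Hence
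$$
\langle w_t\xi,\xi\rangle P^\perp P_t=(VP^\perp)^*V_tP_t
=\big((1\otimes Z_t)VP^\perp\big)^*(P^\perp P_t\otimes1)V_t .
$$
Moreover, $\|(1\otimes Z_t)VP^\perp\|\le\|V_tP_tP^\perp\|+\eps=c+\eps$. Taking norms gives $(1-\eps)c\le(c+\eps)c$, and the lemma follows.
\end{proof}

For the rest of this section we assume condition (i), and fix $\alpha$ with $0<\alpha<p-1$. For integers $j\geq0$ let
$$
r_j=2^{-j/2},\qquad \xi_j=1_{[0,1/r_j]}(|L_2|)\,\xi .
$$
Put $\nu_0=\|\xi_0\|^2$ and $\nu_i=\|\xi_i-\xi_{i-1}\|^2$ for $i\geq1$. Then $\sum_i\nu_i=1$, and (i) says that $\sum_i i^p\nu_i<\infty$. For $j\geq1$ let $\cD_j=\{1,2,4,\dots\}\cap[1,j]$, and define
\begin{gather*}
\kappa_j=\Big(\sum_{i\le j}2^{i-j}\nu_i\Big)^{1/2},\qquad
\eps_j=\kappa_j+\|\xi-\xi_j\|,\\
\beta_j=j^{-1/2}\|\xi-\xi_j\|+\sum_{m\in\cD_j}m^{-1/2}\|\xi_{j+8m}-\xi_j\|.
\end{gather*}
Since $|e^{is\lambda}-e^{it\lambda}|\le|s-t||\lambda|$, we have
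\begin{equation}\label{e:move}
\|w_s\xi_j-w_t\xi_j\|\le\kappa_j,\quad \|w_s\xi-w_t\xi_j\|\le\eps_j
\qquad\text{if }|s-t|\le r_j .
\end{equation}
The definition of $\beta_j$ gives
\begin{equation}\label{e:band}
\|\xi_{j+i}-\xi_j\|\le\sqrt m\,\beta_j\qquad\text{if }m\in\cD_j\text{ and }0\le i\le 8m .
\end{equation}

\begin{lemma}\label{l:sums}
We have $\sum_j\kappa_j<\infty$, $\eps_j^2=O(j^{-p})$ and $\sum_jj^{1+\alpha}\beta_j^2<\infty$.
\end{lemma}

\begin{proof}
As $p>1$, the Cauchy--Schwarz inequality gives $\sum_i\sqrt{\nu_i}<\infty$. The first claim now follows from $\kappa_j\le\sum_{i\le j}2^{(i-j)/2}\sqrt{\nu_i}$. The second follows from
$$
\tfrac12\eps_j^2\le\kappa_j^2+\sum_{i>j}\nu_i\le2^{-j/2}+\sum_{i>j/2}\nu_i .
$$
Finally, $\beta_j$ is a sum of at most $\ell(j)=2+\log_2j$ terms, so
$$
\beta_j^2\le\ell(j)\Big(\frac1j\sum_{i>j}\nu_i+\sum_{m\in\cD_j}\frac1m\sum_{j<i\le j+8m}\nu_i\Big).
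$$
Multiply by $j^{1+\alpha}$ and sum over $j$. A given $\nu_i$ occurs only when $j<i$, and for each $m$ it occurs in the last sum for at most $8m$ values of $j$. Its total coefficient is therefore at most $i^{1+\alpha}\ell(i)(1+8\ell(i))$, which is $O(i^p)$.
\end{proof}

Let $B$ be a projection on $\cK$, to be chosen later. For $a,b\in\R$ put
$$
A(a,b)=B+Z_a-Z_b ,
$$
a self-adjoint operator of norm at most $2$. A \emph{bracket of depth $j$} is a pair $(a,b)$ of real numbers, in either order, with $|a-b|\le r_j$. Its \emph{value} is
$$
\Lambda_j(a,b)=\sup_{\|\psi\|=1}\big\langle(1\otimes A(a,b))J(w_a\xi_j)\psi,\,J(w_a\xi_j)\psi\big\rangle .
$$
A value near $2$ means that for some input the apparatus ends up near the range of $B$, and the pointers $Z_a$ and $Z_b$ read $1$ and $0$ respectively. The next lemma shrinks a bracket with a summable loss of value.

\begin{lemma}\label{l:step}
There are an integer $j_0$ and a summable sequence $c_j\geq0$, both independent of $B$, with the following property. For every bracket $(a,b)$ of depth $j\geq j_0$ there is a bracket $(a',b')$ of some depth $j'>j$ such that $|a'-a|\le r_j$ and
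$$
\Lambda_{j'}(a',b')-(j')^{-\alpha}\geq\Lambda_j(a,b)-j^{-\alpha}-c_j .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:sums} we can choose $j_0$ so that $\eps_j\le j^{-1/2}\le\frac12$ for all $j\geq j_0$. Below, $C$ denotes an absolute constant which may change from line to line. Write
$$
\zeta=w_a\xi_j,\qquad J=J(\zeta),\qquad A=A(a,b),\qquad T=J^*(1\otimes A)J ,
$$
and choose a unit vector $\psi$ with $\langle T\psi,\psi\rangle\geq\Lambda_j(a,b)-j^{-2}$. Let $M$ be the interval of length $\frac25r_j$ centered at $(a+b)/2$. Every point of $M$ is within $\frac7{10}r_j<r_{j+1}$ of both $a$ and $b$.

For $t\in M$ we have $\|J-V_t\|\le\eps_j$ by \eqref{e:move}, so \eqref{e:copy} gives
\begin{equation}\label{e:almost-copy}
\|JP_t-(P_t\otimes1)J\|\le2\eps_j,\qquad \|JP_t-(1\otimes Z_t)J\|\le2\eps_j .
\end{equation}
It follows that for $s,t\in M$ both $JP_sP_t$ and $JP_tP_s$ are within $4\eps_j$ of $(P_s\otimes Z_t)J$. Since $J$ is an isometry multiplied by $\|\zeta\|\geq\frac12$, we get
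\begin{equation}\label{e:commute}
\|P_sP_t-P_tP_s\|\le16\eps_j\qquad(s,t\in M).
\end{equation}

\smallskip
\emph{Step 1: random brackets.}
For $m\in\cD_j$ divide $M$ into $2^m$ equal intervals, which we call $m$-cells. An \emph{$m$-pair} is obtained by choosing an $m$-cell uniformly at random, and then two independent uniform points in it. Let
$$
q_m=\E\|(P_s-P_t)\psi\|^2\le1,\qquad\text{where $(s,t)$ is an $m$-pair}.
$$
Choose $n\in\cD_j$ for which $nq_n$ is largest, and put $\sigma=1+nq_n$. Then
\begin{equation}\label{e:sigma}
\sigma\geq1\qquad\text{and}\qquad q_m\le\sigma/m\quad(m\in\cD_j).
\end{equation}
From now on $(s,t)$ is an $n$-pair. We define four random vectors $\psi_k$, and attach to each a bracket $(a_k,b_k)$ of depth $j_k$:
$$
\begin{array}{c|c|c|c}
k&\psi_k&(a_k,b_k)&j_k\\ \hline
1&P_tP_s\psi&(t,b)&j+1\\
2&P_t^\perp P_s^\perp\psi&(a,t)&j+1\\
3&P_t^\perp P_s\psi&(s,t)&j+2n\\
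4&P_tP_s^\perp\psi&(t,s)&j+2n
\end{array}
$$
The last two rows are brackets because $|s-t|\le2^{-n}r_j=r_{j+2n}$. In every row $|a_k-a|\le r_j$ and $j<j_k\le3j$. Clearly $\sum_k\|\psi_k\|^2=1$. The vectors $\psi_3$ and $\psi_4$ are orthogonal, and their difference is $(P_s-P_t)\psi$, so
\begin{equation}\label{e:jump}
\|\psi_3\|^2+\|\psi_4\|^2=\|(P_s-P_t)\psi\|^2 .
\end{equation}
The mean gain in depth is therefore
\begin{equation}\label{e:gain}
\E\sum_k\|\psi_k\|^2(j_k-j)=1+(2n-1)q_n\geq\sigma .
\end{equation}

\smallskip
\emph{Step 2: splitting the vector.}
We claim that
\begin{equation}\label{e:split}
\langle T\psi,\psi\rangle\le\E\sum_k\langle T\psi_k,\psi_k\rangle+C\big(\beta_j\sqrt\sigma+\kappa_j+\eps_j^2\big).
\end{equation}
For a bounded self-adjoint operator $R$ on $\cH$, a point $z\in M$ and a vector $\chi$ with $\|\chi\|\le1$, put
$$
d(R;z,\chi)=2\operatorname{Re}\langle RP_z\chi,P_z^\perp\chi\rangle .
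$$
Then
\begin{multline}\label{e:three}
\langle T\psi,\psi\rangle-\sum_k\langle T\psi_k,\psi_k\rangle\\
=d(T;s,\psi)+d(T;t,P_s\psi)+d(T;t,P_s^\perp\psi).
\end{multline}
By \eqref{e:copy}, the operator $T_z=V_z^*(1\otimes A)V_z$ commutes with $P_z$, so $d(T_z;z,\chi)=0$. To compare $T_z$ with $T$, define
$$
D(\eta)=J^*(1\otimes A)J(\eta)+J(\eta)^*(1\otimes A)J\qquad(\eta\in\cK).
$$
This map is real-linear and $\|D(\eta)\|\le4\|\eta\|$. Let $\theta=\xi-\xi_j$. The vector $h=w_z\xi-\zeta$ satisfies $\|h\|\le\eps_j$ and $\|h-w_z\theta\|\le\kappa_j$ by \eqref{e:move}. Expanding $V_z=J+J(h)$ gives
$$
\|T_z-T-D(w_z\theta)\|\le4\kappa_j+2\eps_j^2 .
$$
Hence, with the notation $Y(\eta;z,\chi)=d(D(w_z\eta);z,\chi)$,
\begin{equation}\label{e:linearize}
|d(T;z,\chi)+Y(\theta;z,\chi)|\le C(\kappa_j+\eps_j^2).
\end{equation}
Note that $Y$ is additive in $\eta$, and that
\begin{equation}\label{e:trivial}
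|Y(\eta;z,\chi)|\le8\|\eta\|\,\|P_z\chi\|\,\|P_z^\perp\chi\| .
\end{equation}

Next we cut $\theta$ into frequency bands. For $m\in\cD_j$ let $\theta_m=\xi_{j+8m}-\xi_{j+4m}$, except that $\theta_m=\xi-\xi_{j+4m}$ for the largest $m\in\cD_j$. For each $m_0\in\cD_j$ we then have
\begin{equation}\label{e:bands}
\theta=(\xi_{j+4m_0}-\xi_j)+\sum_{m\in\cD_j,\ m\geq m_0}\theta_m .
\end{equation}
As the largest element of $\cD_j$ exceeds $j/2$, we also have
\begin{equation}\label{e:band-sum}
\sum_{m\in\cD_j}m^{-1/2}\|\theta_m\|\le\sqrt2\,\beta_j .
\end{equation}

Fix an $m$-cell $Q$ and a vector $\chi$ with $\|\chi\|\le1$. Let $z,z'$ be independent uniform points of $Q$, and write $\E_Q$ for the mean over them. The spectral measure of $L_2$ at $\theta_m$ is carried by $\{|\lambda|>1/r_{j+4m}\}$. For such $\lambda$,
$$
|\E_Q\, e^{iz\lambda}|\le\frac2{|\lambda||Q|}\le5\cdot2^{-m},
$$
and so $\|\E_Q\,w_z\theta_m\|\le5\cdot2^{-m}\|\theta_m\|$. Moreover,
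$$
|Y(\theta_m;z,\chi)-d(D(w_z\theta_m);z',\chi)|\le16\|\theta_m\|\,\|(P_z-P_{z'})\chi\| ,
$$
and $d(D(w_z\theta_m);z',\chi)$ depends on $z$ only through $w_z\theta_m$, in a real-linear way. Averaging first over $z$ and then over $z'$, we obtain
$$
|\E_Q\,Y(\theta_m;z,\chi)|\le C\|\theta_m\|\big(2^{-m}+\E_Q\|(P_z-P_{z'})\chi\|\big).
$$
Suppose that $\chi$ is one of $\psi$, $P_s\psi$ and $P_s^\perp\psi$, with $s\in M$ held fixed. By \eqref{e:commute} we have $\|(P_z-P_{z'})\chi\|\le\|(P_z-P_{z'})\psi\|+32\eps_j$. Since $2^{-m}$ and $\eps_j$ are at most $m^{-1/2}$, it follows that
\begin{equation}\label{e:cell}
|\E_Q\,Y(\theta_m;z,\chi)|\le C\|\theta_m\|\big(m^{-1/2}+\E_Q\|(P_z-P_{z'})\psi\|\big).
\end{equation}
The right side does not depend on $s$. By \eqref{e:sigma} and the Cauchy--Schwarz inequality, its mean over all $m$-cells $Q$ is at most $C\|\theta_m\|\sqrt{\sigma/m}$.

We now treat the three terms in \eqref{e:three}. For the first we use \eqref{e:bands} with $m_0=1$. The point $s$ is uniform in $M$, so \eqref{e:cell} and \eqref{e:band-sum} bound the total contribution of the bands $\theta_m$ by $C\beta_j\sqrt\sigma$. By \eqref{e:band} and \eqref{e:trivial}, the vector $\xi_{j+4}-\xi_j$ contributes at most $8\beta_j$. Thus
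$$
|\E\,Y(\theta;s,\psi)|\le C\beta_j\sqrt\sigma .
$$
For the other two terms let $\chi=P_s\psi$ or $\chi=P_s^\perp\psi$, and use \eqref{e:bands} with $m_0=n$. For $m\geq n$, condition on $s$ and on the $m$-cell $Q$ containing $t$. Then $t$ is uniform in $Q$, so \eqref{e:cell} applies, and $Q$ itself is uniformly distributed over the $m$-cells. Hence the bands $\theta_m$ again contribute at most $C\beta_j\sqrt\sigma$. For the remaining piece, observe that one of the vectors $P_t\chi$ and $P_t^\perp\chi$ is $\psi_3$ or $\psi_4$. So \eqref{e:band}, \eqref{e:jump} and \eqref{e:trivial} give
$$
\E|Y(\xi_{j+4n}-\xi_j;t,\chi)|\le8\sqrt n\,\beta_j\sqrt{q_n}\le8\beta_j\sqrt\sigma .
$$
Therefore $|\E\,Y(\theta;t,\chi)|\le C\beta_j\sqrt\sigma$. Together with \eqref{e:three} and \eqref{e:linearize}, this proves \eqref{e:split}.

\smallskip
\emph{Step 3: changing the bracket.}
We have
$$
A-A(a_k,b_k)=(Z_a-Z_{a_k})+(Z_{b_k}-Z_b).
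$$
The first difference vanishes when $k=2$, and is always at most $Z_{a_k}^\perp$. For $k\neq2$, the table and \eqref{e:commute} show that $\|P_{a_k}^\perp\psi_k\|\le16\eps_j$, and then \eqref{e:almost-copy} gives $\|(1\otimes Z_{a_k}^\perp)J\psi_k\|\le18\eps_j$. Likewise, the second difference vanishes when $k=1$ and is always at most $Z_{b_k}$, and for $k\neq1$ we have $\|(1\otimes Z_{b_k})J\psi_k\|\le18\eps_j$. Hence
$$
\langle T\psi_k,\psi_k\rangle\le\big\langle(1\otimes A(a_k,b_k))J\psi_k,J\psi_k\big\rangle+C\eps_j^2 .
$$
By \eqref{e:move} we have $\|w_{a_k}\xi_{j_k}-\zeta\|\le\kappa_j+\|\xi_{j_k}-\xi_j\|$. Replacing $J$ by $J(w_{a_k}\xi_{j_k})$, we get
$$
\langle T\psi_k,\psi_k\rangle\le\big(\Lambda_{j_k}(a_k,b_k)+4\kappa_j+4\|\xi_{j_k}-\xi_j\|\big)\|\psi_k\|^2+C\eps_j^2 .
$$
Also, by \eqref{e:band}, \eqref{e:jump} and $q_n\le\sqrt{q_n}$,
$$
\E\sum_k\|\xi_{j_k}-\xi_j\|\,\|\psi_k\|^2\le\beta_j+\sqrt n\,\beta_jq_n\le2\beta_j\sqrt\sigma .
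$$
Combining these estimates with \eqref{e:split} yields
\begin{equation}\label{e:mean}
\langle T\psi,\psi\rangle\le\E\sum_k\|\psi_k\|^2\Lambda_{j_k}(a_k,b_k)+C\big(\beta_j\sqrt\sigma+\kappa_j+\eps_j^2\big).
\end{equation}
The mean on the right exists, since each $\Lambda_i$ is a bounded supremum of continuous functions.

\smallskip
\emph{Step 4: the gain in depth pays for the loss.}
Let $S$ be the supremum of $\Lambda_{j'}(a',b')-(j')^{-\alpha}$ over all brackets $(a',b')$ of all depths $j'>j$ with $|a'-a|\le r_j$. Put $\gamma_j=\alpha(3j)^{-1-\alpha}$. Since $j<j_k\le3j$, the mean value theorem gives
$$
\Lambda_{j_k}(a_k,b_k)\le S+j_k^{-\alpha}\le S+j^{-\alpha}-\gamma_j(j_k-j).
$$
Inserting this in \eqref{e:mean} and using \eqref{e:gain}, we find that
\begin{align*}
\Lambda_j(a,b)-j^{-2}
&\le S+j^{-\alpha}-\gamma_j\sigma+C\beta_j\sqrt\sigma+C(\kappa_j+\eps_j^2)\\
&\le S+j^{-\alpha}+\frac{C^2\beta_j^2}{4\gamma_j}+C(\kappa_j+\eps_j^2).
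\end{align*}
Some bracket attains $S$ to within $j^{-2}$. It satisfies the required inequality with
$$
c_j=2j^{-2}+\frac{C^2\beta_j^2}{4\gamma_j}+C(\kappa_j+\eps_j^2).
$$
This sequence does not depend on $B$, and it is summable by Lemma \ref{l:sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} under condition (i)]
Suppose that $P_t\neq P$ for some $t$. Then $P^\perp P_t\neq0$ for arbitrarily small $|t|$. Indeed, otherwise for all small $|t|$ we would have $P_t\le P$ and $P_{-t}\le P$. Conjugating the second inequality by $u_t$ gives $P\le P_t$, so $P_t=P$ for small $|t|$, and hence for all $t$.

Fix $j\geq j_0$ so large that
$$
\eps_j\le0.01\qquad\text{and}\qquad j^{-\alpha}+\sum_{i\geq j}c_i\le0.01 .
$$
Choose $a$ with $|a|\le r_j$, $\|w_a\xi-\xi\|\le0.01$ and $P^\perp P_a\neq0$. By Lemma \ref{l:dichotomy} we have $\|P^\perp P_a\|\geq0.98$, so there is a unit vector $\psi\in P_a\cH$ with $\|P\psi\|\le0.23$. By \eqref{e:move}, the vector $\Psi=J(w_a\xi_j)\psi$ is within $0.01$ of both $V_a\psi$ and $V\psi$. Hence \eqref{e:copy} gives
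$$
\|(1\otimes Z_a)\Psi\|\geq0.99,\qquad\|(1\otimes Z_0)\Psi\|\le0.24 .
$$
Now choose $B$ to be a projection \emph{of finite rank} with $\|(1\otimes B)\Psi\|^2\geq0.95$. Then
$$
\Lambda_j(a,0)\geq0.95+0.99^2-0.24^2>1.8 .
$$

Starting from $(a,0)$ and applying Lemma \ref{l:step} repeatedly, we obtain brackets $(a^{(i)},b^{(i)})$ of strictly increasing depths, all of value at least $1.79$. Since $\sum_jr_j<\infty$, the sequence $a^{(i)}$ converges, and $b^{(i)}$ has the same limit. The map $t\mapsto Z_t$ is strongly continuous, so the self-adjoint contractions
$$
R_i=Z_{a^{(i)}}-Z_{b^{(i)}}
$$
tend strongly to $0$. As $B$ has finite rank, $\|R_iB\|\to0$. Therefore
$$
A(a^{(i)},b^{(i)})\le B+B^\perp R_iB^\perp+2\|R_iB\|\le1+2\|R_iB\| .
$$
It follows that the value of the $i$-th bracket is at most $1+2\|R_iB\|$, which is a contradiction for large $i$.
\end{proof}

\section{Energy and position}\label{s:special}

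In this section $\xi$ is an arbitrary unit vector. When the conserved quantities are bounded below, the identity of Araki and Yanase can be used at imaginary time, where positivity gains a factor of $\frac12$.

\begin{proof}[Proof of Theorem \ref{t:main} under condition (ii)]
After adding constants we may assume that $L_1,L_2\geq0$. Choose $\tau>0$ so small that $c=\langle e^{-\tau L_2}\xi,\xi\rangle>\frac12$. The operator $e^{-\tau L_1}\otimes e^{-\tau L_2}$ is a bounded function of the generator of $u_t\otimes w_t$, so it commutes with $U$. Hence
$$
c\,e^{-\tau L_1}=V^*(e^{-\tau L_1}\otimes e^{-\tau L_2})V .
$$
By \eqref{e:copy} we have $VP=(P\otimes Z)V$ and $VP^\perp=(P^\perp\otimes Z^\perp)V$, and so
$$
c\,P^\perp e^{-\tau L_1}P=V^*\big(P^\perp e^{-\tau L_1}P\otimes Z^\perp e^{-\tau L_2}Z\big)V .
$$
Since $0\le e^{-\tau L_2}\le1$, the operator $Z^\perp e^{-\tau L_2}Z=Z^\perp(e^{-\tau L_2}-\frac12)Z$ has norm at most $\frac12$. As $c>\frac12$, this forces $P^\perp e^{-\tau L_1}P=0$. Thus $P$ commutes with $e^{-\tau L_1}$, and therefore with the spectral measure of $L_1$.
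\end{proof}

For position, we study the response of the apparatus to an input concentrated at a boundary point of $\Delta$.

\begin{proof}[Proof of Theorem \ref{t:position}]
Suppose that such a measurement exists, and let $P$ be multiplication by $1_\Delta$. Each component of $\R\setminus\partial\Delta$ lies either inside or outside $\Delta$, and both kinds occur. After moving the origin, we may assume that $0$ is a common endpoint of two components of different kinds.

Write $\cH\otimes\cK=L^2(\R;\cN)$ with $\cN=\cM\otimes\cK$, and let operators on $\cK$ act on $\cN$ in the natural way. The unitary $(W\Psi)(x)=w_x\Psi(x)$ commutes with $P\otimes1$, and it conjugates $u_t\otimes w_t$ to ordinary translation. So $\widetilde U=WUW^*$ commutes with translations, and is therefore the Fourier multiplier given by a measurable field of unitaries $\Upsilon(\lambda)$ on $\cN$.

Fix a unit vector $e\in\cM$ and put $v_0=e\otimes\xi$. For $v\in\cN$, let $k_v$ be the tempered distribution whose Fourier transform is the bounded function $\lambda\mapsto\langle\Upsilon(\lambda)v_0,v\rangle$. Then
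\begin{equation}\label{e:kernel}
\langle\widetilde U(f\otimes v_0),g\otimes v\rangle=\langle k_v*f,g\rangle\qquad(f,g\in C_c^\infty(\R)).
\end{equation}

We claim that $k_v$ is supported in $\partial\Delta$. Let $g\in C_c^\infty(\R)$ be supported in one component of $\R\setminus\partial\Delta$. The function $G=\widetilde U^*(g\otimes v)$ has an integrable Fourier transform, so it is continuous. Let $I$ be the component adjacent to $0$ whose kind is opposite to that of the component supporting $g$. By \eqref{e:copy}, for every $f\in C_c^\infty(I)$,
$$
0=\langle WV(f\otimes e),g\otimes v\rangle=\int f(x)\langle w_xv_0,G(x)\rangle\,dx .
$$
By continuity, $\langle v_0,G(0)\rangle=0$. Letting $f$ run through an approximate identity in \eqref{e:kernel} shows that $k_v(\bar g)=\langle v_0,G(0)\rangle$, and the claim follows.

Multiplying a distribution by a test function preserves boundedness of its Fourier transform. Since the points of $\partial\Delta$ are isolated, $k_v$ is a multiple of a Dirac mass near each of them. As $\Upsilon(\lambda)v_0\neq0$ and $\cN$ is separable, some $k_v$ is non-zero, and so it has a mass $c\neq0$ at some point $y\in\partial\Delta$. The map $v\mapsto k_v$ is additive, so we may assume that either $Z_yv=v$ or $Z_yv=0$.

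Choose unit vectors $f_i\in C_c^\infty(\R)$ whose supports shrink to $0$. Take them supported outside $\Delta$ if $Z_yv=v$, and inside $\Delta$ if $Z_yv=0$. Put $g_i=f_i(\,\cdot-y)$. By \eqref{e:copy}, one of the vectors $V(f_i\otimes e)$ and $g_i\otimes w_{-y}v$ lies in the range of $1\otimes Z$ and the other lies in its kernel. So they are orthogonal. By strong continuity of $w$,
$$
\|W(f_i\otimes v_0)-f_i\otimes v_0\|\to0,\qquad\|W(g_i\otimes w_{-y}v)-g_i\otimes v\|\to0 .
$$
Since $WV(f_i\otimes e)=\widetilde UW(f_i\otimes v_0)$, we conclude that
$$
\langle\widetilde U(f_i\otimes v_0),g_i\otimes v\rangle\to0 .
$$
But by \eqref{e:kernel} this inner product equals $c$ for all large $i$, a contradiction.
\end{proof}

Thus the theorem of Wigner, Araki and Yanase applies to repeatable measurements under momentum, angular momentum and energy conservation for every apparatus state in which the conserved quantity has finite absolute mean. Any exception would require a conserved quantity that is not semibounded, and an apparatus state in which all logarithmic moments of order greater than one diverge.

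\end{document}
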